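\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\convP}{\stackrel{p}{\longrightarrow}}

\title{Production Frontiers with Many Outliers:\\ Optimal Estimation and Oracle Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a monotone or concave production frontier when some observations are arbitrary. We give a trimming algorithm, polynomial in both the sample size and the number of inputs, after which the FDH and DEA estimators attain the minimax rate at every level of contamination. If the outliers are few relative to the number of efficient firms, the trimmed estimators equal their outlier-free versions at all but a vanishing fraction of inputs. This yields confidence intervals with asymptotically exact average coverage in the presence of polynomially many outliers. The order of the threshold cannot be improved.
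\end{abstract}

\section{Introduction}

Production frontiers are used to benchmark hospitals, banks, utilities and post offices against best practice. The two standard nonparametric estimators are the free disposal hull (FDH) of Deprins, Simar and Tulkens (1984) and data envelopment analysis (DEA), in the form given by Banker, Charnes and Cooper (1984). Both envelop every observation, so one faulty record can ruin them. Robust alternatives move the estimate inside the data everywhere, and lose accuracy by doing so. It is natural to ask how much of this loss is unavoidable.

This article answers that question. Let there be $n$ firms with $p$ inputs, of which $m$ have been replaced by arbitrary points. Write $\gamma=1$ for monotone frontiers and $\gamma=2$ for monotone concave ones. Suppose that the probability of lying within $t$ of the frontier is at least of order $t^\alpha$, where $\alpha\ge1$ is unknown. Set
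\begin{equation}\label{eq:rates}
h_n=n^{-1/(p+\gamma\alpha)},\qquad \eps_n=h_n^{\gamma},\qquad N_n=h_n^{-p}=n\eps_n^{\alpha}.
\end{equation}
Here $\eps_n$ is the rate of FDH or DEA on clean data. For regular frontiers, $N_n$ is the order of the number of efficient firms. We obtain three results.

First, we reduce contamination to deletion. Given a bound $k\ge m$, our algorithm removes $O(pk)$ firms, using only ordinary FDH or DEA computations. On every data set, its error relative to the clean hull is controlled by the effect of deleting $O(pk)$ firms from the \emph{clean} sample. Second, the minimax $L_1$ rate is
\[
\eps_n+(m/n)^{1/\alpha},
\]
and the algorithm attains it without knowing $\alpha$. Thus $N_n$ outliers cost nothing in rate. The quantile frontier, in contrast, loses the rate $\eps_n$ as soon as $m\to\infty$. Third, for regular frontiers and $m\le k=o(N_n)$, the trimmed hull equals the clean hull at all but a vanishing fraction of inputs, and the firms near the frontier agree there too. Inference designed for clean data then remains valid on average over inputs. For $m\gg N_n$, no valid intervals can have the clean-data length. We also give a rule that chooses $k$ from the data.

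Our starting point is Liu, Yang and Zhang (2022), who combine a fixed number of extreme quantiles by a quasi-Bayesian method, in the spirit of M\"uller and Wang (2017). They guard against a few outliers by skipping the largest outputs, with the number to skip chosen by inspection. Their limit theory concerns uncontaminated samples. They build on the partial frontiers of Cazals, Florens and Simar (2002) and Aragon, Daouia and Thomas-Agnan (2005), and on the extrapolations of Daouia, Florens and Simar (2010, 2012). Robustness in this literature is measured by influence functions and breakdown values (Daouia and Gijbels, 2011), and suspicious firms are flagged by diagnostics (Wilson, 1993; Simar, 2003). For clean data, minimax rates go back to Korostelev, Simar and Tsybakov (1995a,b) and H\"ardle, Park and Tsybakov (1995). Limit laws are given by Park, Simar and Weiner (2000) and Kneip, Simar and Wilson (2008). We know of no earlier frontier estimator that is rate-optimal under contamination, or that recovers the clean hull when the number of outliers diverges.

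Our estimator relaxes the minimum-volume sets of Hartigan (1987) and Polonik (1997), whose direct computation is a combinatorial search. Sridhar and Svenning (2024) give a fast peeling heuristic for planar hulls. The closest algorithm is that of Gao, Shan, Srinivas and Vijayaraghavan (2025), who use dual weights to remove outliers from an enclosing ellipsoid and obtain a multiplicative guarantee on its volume. Frontier estimation needs an additive error that vanishes at the statistical rate, for a nonparametric class of sets. Our ingredients have precedents: reweighting a basis (Clarkson, 1995), threshold rounding (Williamson and Shmoys, 2011), soft outlier removal (Diakonikolas et al., 2016), and online gradient descent (Zinkevich, 2003). The last is applied to other robust problems by Hopkins, Li and Zhang (2020) and Klivans et al.\ (2026). The entropy bound and the lower-bound techniques are standard; for the latter see Tsybakov (2009) and Chen, Gao and Ren (2018).

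Section \ref{sec:setup} describes the model and the algorithm. Section \ref{sec:prop} gives the error bounds, Section \ref{sec:inf} treats inference, and Section \ref{sec:tune} treats the choice of $k$. Section \ref{sec:concl} concludes. Proofs are in the Appendix.

We write $D=[0,1]^p$, $\|\cdot\|_1$ for the norm of $L_1(D)$, and $\mathrm{vol}$ for Lebesgue measure. Inequalities between vectors hold coordinatewise, and $e_l$ is the $l$th unit vector. The constant $C$ may change from line to line but never depends on $n$, $m$ or $k$.

\section{Setup}\label{sec:setup}

A firm is a pair $Z=(X,Y)\in D\times[0,1]$ of inputs and output. Its inefficiency relative to the frontier $\psi$ is $U=\psi(X)-Y\ge0$.

\begin{ass}\label{a:shape}
The clean firms $Z_1,\dots,Z_n$ are i.i.d. The frontier $\psi:D\to[0,1]$ is nondecreasing. If $\gamma=2$, it is also concave.
\end{ass}

\begin{ass}\label{a:mass}
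$X$ has a density $f$, and for some $\alpha\ge1$ and $c\in(0,1]$,
\[
g(x,t):=f(x)\,\Prob(U\le t\mid X=x)\ge ct^{\alpha},\qquad x\in D,\ t\in(0,1].
\]
\end{ass}

Let $\mathcal P=\mathcal P(\gamma,\alpha,c)$ be the set of such distributions. No smoothness is imposed, and $U$ may depend on $X$. A density that jumps at the frontier has $\alpha=1$, and one that decays to zero has $\alpha>1$.

\begin{ass}\label{a:cont}
We observe $\tilde Z_1,\dots,\tilde Z_n$, where $\tilde Z_i\ne Z_i$ for at most $m$ indices. These indices and the new values may depend on the clean sample and on its distribution.
\end{ass}

An observation outside $D\times[0,1]$ is evidently an outlier. We project it onto that box, which preserves Assumption \ref{a:cont}.

For a finite collection $A$ of firms $(x_i,y_i)$, the FDH and DEA frontiers are
\[
\psi_A(x)=\begin{cases}\max\{y_i:\ x_i\le x\},&\gamma=1,\\[2pt]
\max\{\sum_i\lambda_iy_i:\ \sum_i\lambda_ix_i\le x,\ \sum_i\lambda_i=1,\ \lambda\ge0\},&\gamma=2,\end{cases}
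\]
with $\max\emptyset=0$. We say that $A$ \emph{covers} $(x,y)$ if $0<y\le\psi_A(x)$. A \emph{reference set} at $x$ is a maximizing firm if $\gamma=1$, and the support of a basic optimal $\lambda$ if $\gamma=2$. It attains the value $\psi_A(x)$ by itself, and its size is at most
\[
\kappa=1\quad(\gamma=1),\qquad \kappa=p+1\quad(\gamma=2).
\]
The \emph{oracle} $\psi^\circ$ is the frontier $\psi_A$ of the whole clean sample. Clearly $\psi^\circ\le\psi$.

The algorithm assigns a suspicion weight to each firm. Fix an integer budget $k\ge1$ and a number of steps $T$. Put $\eta=\sqrt{k/(\kappa T)}$ and $\mathcal W=\{w\in[0,1]^n:\sum_iw_i\le k\}$. Start from $w^1=0$, and for $t=1,\dots,T$ do the following.
\begin{enumerate}
\item Draw $(x,y)$ uniformly from $D\times(0,1]$.
\item Find the smallest $b$ such that the observed firms with $w_i^t\le b$ cover $(x,y)$, with $b=\infty$ if there is none. If $b<1/\kappa$, let $S_t$ index a reference set at $x$ among these firms. Otherwise let $S_t=\emptyset$.
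\item Let $w^{t+1}$ be the Euclidean projection of $w^t+\eta\mathbf 1_{S_t}$ onto $\mathcal W$.
\end{enumerate}
Finally, draw $\tau$ uniformly from $\{1,\dots,T\}$ and \emph{retain} the firms with $w_i^\tau<1/(2\kappa)$. The estimator $\hat\psi_k$ is the FDH or DEA frontier of the retained firms.

In words, we repeatedly pick a production plan, ask the least suspected firms to justify it, and raise the suspicion of those that do. By bisection, a step needs $O(\log n)$ evaluations of FDH or DEA at one input. Except in Theorem \ref{t:det} we take $T=\kappa n^2$, so the running time is polynomial in $n$ and $p$ jointly.

\section{Finite-Sample and Asymptotic Properties}\label{sec:prop}

The sensitivity of the clean hull to deletions is
\[
\Delta(r)=\max\{\|\psi^\circ-\psi_A\|_1:\ A\text{ is the clean sample with at most $r$ firms deleted}\}.
\]
Our first result makes no distributional assumption.

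\begin{thm}\label{t:det}
Fix any clean sample and any contamination with $m\le k$. Let $\Phi\ge\Delta$ be nondecreasing and concave on $[0,\infty)$. The algorithm deletes at most $2\kappa k$ firms, and
\[
\E^*\|\hat\psi_k-\psi^\circ\|_1\le4\,\Phi\big((\kappa+1)k\big)+2\sqrt{\kappa k/T},
\]
where $\E^*$ averages over its random draws.
\end{thm}

The positions of the outliers do not enter the bound. They may be clustered so as to mask each other, or sit just above the frontier. Some dependence on $\Delta$ is unavoidable. Indeed, for $m<n$, overwrite the $m$ most influential clean firms with copies of another firm. The result is both a contamination of the original sample and a clean sample in its own right, so any procedure errs by at least $\Delta(m)/2$ in one of the two cases.

\begin{thm}\label{t:rate}
There is a constant $C=C(p,\gamma,\alpha,c)$ with the following properties. The suprema run over $\mathcal P$ and over all contaminations satisfying Assumption \ref{a:cont}.
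\begin{enumerate}
\item[(i)] If $m\le k\le n$, then $\sup\E\|\hat\psi_k-\psi\|_1\le C\{\eps_n+(k/n)^{1/\alpha}\}$.
\item[(ii)] If $0\le m\le n$, every estimator $\tilde\psi$ satisfies $\sup\E\|\tilde\psi-\psi\|_1\ge C^{-1}\{\eps_n+(m/n)^{1/\alpha}\}$.
\end{enumerate}
\end{thm}

We make three remarks. First, there is no logarithmic loss, and the algorithm uses neither $\alpha$ nor $c$. Second, the outliers need not be counted: every $k$ between $m$ and a constant multiple of $m+N_n$ is rate-optimal. Third, the clean rate survives exactly when $m=O(N_n)$.

For comparison, let $\tilde q_j(x)$ be the $j$th largest observed output among firms with inputs at most $x$, and zero if there are fewer than $j$ such firms. This is the extreme quantile frontier that forms the first stage in Liu, Yang and Zhang (2022).

\begin{prop}\label{p:quant}
For $0\le m<n$ and every nonrandom choice of ranks $j(x)$,
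\[
\sup\E\int_D|\tilde q_{j(x)}(x)-\psi(x)|\,dx\ge C^{-1}\{(m+1)/n\}^{1/(p+\alpha)}.
\]
\end{prop}

With two inputs, $\gamma=\alpha=1$ and $m=n^{2/3}$, this lower bound is of order $n^{-1/9}$, while our estimator has error $n^{-1/3}$. The quantile frontier pays for all $m$ outliers at every input. The trimmed hull pays for each of them only locally.

The method extends to several outputs. Let $d\ge2$ be the total number of inputs and outputs. Say that $A$ covers $z\in[0,1]^d$ if $z$ is weakly dominated by a firm of $A$ ($\gamma=1$) or by a convex combination of firms of $A$ ($\gamma=2$). Run the algorithm with $z$ uniform on $[0,1]^d$, with $\kappa=1$ or $\kappa=d+1$, and with $S_t$ any covering subset of size at most $\kappa$. Let $\hat{\mathbb T}$ be the set covered by the retained firms.

\begin{cor}\label{c:multi}
Let $\mathbb T\subset[0,1]^d$ satisfy free disposability, and be convex if $\gamma=2$. Suppose the clean firms are i.i.d.\ on $\mathbb T$ with density at least $c$ there. If $m\le k\le n$, then
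$\E\,\mathrm{vol}(\hat{\mathbb T}\triangle\mathbb T)\le C\{n^{-\gamma/(d-1+\gamma)}+k/n\}$.
\end{cor}

\section{Inference}\label{sec:inf}

We return to one output and fix the distribution as $n\to\infty$. The next condition is of the kind used to derive limit laws for FDH and DEA.

\begin{ass}\label{a:reg}
On $(0,1)^p$, the frontier is $\gamma$ times continuously differentiable. Its partial derivatives are positive if $\gamma=1$, and its Hessian is negative definite if $\gamma=2$.
\end{ass}

Let $\ell_x$ be the tangent plane of $\psi$ at $x$. The firms that carry local information about $\psi(x)$ lie in the window
\[
W_x(L)=\begin{cases}\{(x',y'):\ x'\le x,\ y'\ge\psi(x)-L\eps_n\},&\gamma=1,\\ \{(x',y'):\ y'\ge\ell_x(x')-L\eps_n\},&\gamma=2.\end{cases}
\]
Call $x$ \emph{$L$-restored} if $\hat\psi_k(x)=\psi^\circ(x)$ and the retained firms in $W_x(L)$ are exactly the clean firms in $W_x(L)$.

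\begin{thm}\label{t:oracle}
Let Assumptions \ref{a:shape}--\ref{a:reg} hold with $m\le k=o(N_n)$. Then for every $L>0$,
\[
\mathrm{vol}\{x\in(0,1)^p:\ x\text{ is not $L$-restored}\}\convP0.
\]
\end{thm}

The theorem asserts exact equality with the oracle. Hence every limit law for FDH or DEA on clean data holds for $\hat\psi_k$ at an input drawn uniformly and independently of the data.

We now construct explicit intervals for $\gamma=1$, under a first-order condition on the tail.

\begin{ass}\label{a:tail}
On compact subsets of $(0,1)^p$, the density $f$ is bounded and $g(x,t)/t^\alpha\to a(x)$ uniformly as $t\downarrow0$, where $a$ is continuous.
\end{ass}

Let $\hat q_j(x)$ be defined like $\tilde q_j(x)$, but from the retained firms. Put $\zeta=1/(p+\alpha)$, so that $-\zeta$ is the extreme value index of $Y$ given $X\le x$. Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit Poisson process, and define
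\[
\mu(z)=\E\,\frac{\Gamma_2^z-\Gamma_1^z}{\Gamma_3^z-\Gamma_1^z}\quad(z>0),\qquad
\hat\zeta=\mu^{-1}\Big(\int_D\frac{\hat q_1(x)-\hat q_2(x)}{\hat q_1(x)-\hat q_3(x)}\,dx\Big).
\]
The function $\mu$ is continuous and strictly decreasing. We set $0/0=0$, and $\hat\zeta=1$ if the integral is outside the range of $\mu$. Pooling over inputs removes the need for an intermediate sequence of order statistics.

Fix $j\ge2$ and $\beta\in(0,1)$. Let $b_u=1-(1-u)^{1/(j-1)}$ and $c_u(z)=b_u^z/(1-b_u^z)$. The classical endpoint pivot (Weissman, 1981) leads to
\[
\mathrm{CI}(x)=\hat q_1(x)+\{\hat q_1(x)-\hat q_j(x)\}\,\big[c_{\beta/2}(\hat\zeta),\ c_{1-\beta/2}(\hat\zeta)\big].
\]

\begin{cor}\label{c:ci}
Let $\gamma=1$, and let Assumptions \ref{a:shape}--\ref{a:tail} hold with $m\le k=o(N_n)$. Then $\hat\zeta\convP\zeta$ and
\[
\int_D1\{\psi(x)\in\mathrm{CI}(x)\}\,dx\convP1-\beta.
\]
At an independent uniform input, the length of the interval is $O_p(\eps_n)$.
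\end{cor}

The interval of Liu, Yang and Zhang (2022) also uses finitely many of these order statistics and a consistent estimate of the index. Under their regularity conditions, it therefore keeps its coverage at an independent uniform input when it is computed from the retained firms with the index estimate $-\hat\zeta$.

The next theorem shows that both the order of the threshold and the averaging over inputs are needed for intervals that are valid over the whole class.

\begin{thm}\label{t:imp}
Let $\beta<1/2$ and $1\le m\le n$. There is a fixed $P_0\in\mathcal P$, satisfying Assumptions \ref{a:reg} and \ref{a:tail}, with the following property. Let $I(x)$ be data-based intervals. Suppose that the coverage requirement below holds for every contamination and every member of $\mathcal P$ satisfying Assumption \ref{a:reg}.
\begin{enumerate}
\item[(i)] If $\int_D\Prob\{\psi(x)\in I(x)\}dx\ge1-\beta$, then on clean data from $P_0$ the expected average length is at least $C^{-1}(m/N_n)^{1/\alpha}\eps_n$.
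\item[(ii)] If $\Prob\{\psi(x_0)\in I(x_0)\}\ge1-\beta$ at a given $x_0$, then on clean data from $P_0$ the expected length of $I(x_0)$ is at least $C^{-1}m^{\gamma/(p+\gamma\alpha)}\eps_n$.
\end{enumerate}
\end{thm}

Thus any diverging number of outliers can spoil a prespecified input. It takes about $N_n$ of them to spoil a positive fraction of all inputs.

\section{Tuning Parameter}\label{sec:tune}

The range $m\le k\ll N_n$ is wide, but its endpoints are unknown. The following rule locates it. Let $v(k)$ be the number of retained firms that lie on $\hat\psi_k$ and have inputs in $D_0=[1/4,3/4]^p$. For a sequence $\omega_n\to\infty$, let $\hat k$ be the largest $k\in\{1,2,4,\dots\}\cap[1,n]$ such that
\[
v(k)\ge\omega_nk,
\]
with $\hat k=1$ if there is none. We thus use the largest budget that is still small relative to the number of efficient firms left after trimming.

\begin{thm}\label{t:auto}
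Let Assumptions \ref{a:shape}--\ref{a:tail} hold with $(m+1)\omega_n=o(N_n)$. Then the conclusion of Theorem \ref{t:oracle}, and for $\gamma=1$ that of Corollary \ref{c:ci}, hold with $k=\hat k$.
\end{thm}

The sequence $\omega_n$ may diverge arbitrarily slowly. The procedure then needs no knowledge of $m$, $\alpha$, the density, or the derivatives of the frontier.

\section{Conclusion}\label{sec:concl}

After a polynomial-time trimming step, FDH and DEA are minimax under contamination. They are also asymptotically unaffected at most inputs until the outliers become as numerous as the efficient firms.

Some limits should be stated. The constants in Theorem \ref{t:rate} depend on $p$. A density that is unbounded at the frontier is covered by the upper bound with $\alpha=1$, but we do not claim the faster rates that may be possible in that case. The rule for $\hat k$ is justified only below the threshold. For DEA we transfer existing limit laws and do not construct a new interval. Finally, $T=\kappa n^2$ is a worst-case choice, and we report no numerical evidence.

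\appendix
\section*{Appendix}
Throughout, $h$, $\eps$ and $N$ denote the quantities in \eqref{eq:rates}.

\section{Two Auxiliary Lemmas}

The first lemma is the bracketing bound for lower sets and convex sets in Dudley (1999, Sections 8.3 and 8.4). The convex case rests on Bronshtein (1976).

\begin{lem}\label{l:br}
For $d\ge2$ and $\delta\in(0,1]$ there are measurable sets $B_1,\dots,B_M$, with $\log(M+1)\le C\delta^{-(d-1)/\gamma}$, such that the following holds. Every lower set ($\gamma=1$) or convex set ($\gamma=2$) $H\subset[0,1]^d$ is contained in some $B_j$ with $\mathrm{vol}(B_j\setminus H)\le\delta$.
\end{lem}

\begin{lem}\label{l:del}
Under Assumptions \ref{a:shape} and \ref{a:mass}, there is a function $V$ of the clean sample, with $\E V\le C\eps$, such that
\[
\|\psi-\psi_A\|_1\le V+\{2r/(cn)\}^{1/\alpha}
\]
simultaneously for all $r\ge0$ and all $A$ obtained by deleting at most $r$ clean firms.
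\end{lem}

\begin{proof}
The set $H(A)$ of points covered by $A$ is convex if $\gamma=2$. If $\gamma=1$, it is a lower set after reflecting the inputs and adding the null set $D\times\{0\}$. Apply Lemma \ref{l:br} with $d=p+1$ and $\delta=\eps$, so that $\log(M+1)\le CN$. Let $f_j(x)$ be the largest $y\in[0,1]$ such that $\{x\}\times(0,y]$ is contained in $B_j$ up to a one-dimensional null set. For each $A$ there is then a $j$ with $\psi_A\le f_j$ and $\|f_j-\psi_A\|_1\le\eps$.

Let $\pi_j=\Prob\{Y>f_j(X)\}$, and let $n_j$ be the number of clean firms with $Y_i>f_j(X_i)$. Since $n_j$ is binomial,
\[
\E e^{n\pi_j/2-n_j}\le \exp\{n\pi_j(1/2-1+e^{-1})\}\le1.
\]
So $R=\max_j(n\pi_j/2-n_j)_+$ satisfies $\E R\le\log\E e^R\le\log(M+1)$.

For the index $j$ associated with $A$, no firm of $A$ lies above $f_j$. Hence $n_j\le r$ and $\pi_j\le2(r+R)/n$. Assumption \ref{a:mass} and Jensen's inequality give
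\[
\pi_j\ge c\int_D(\psi-f_j)_+^\alpha\ge c\Big(\int_D(\psi-f_j)_+\Big)^\alpha .
\]
Since $\psi_A\le\psi$, the claimed bound holds with $V=\eps+\{2R/(cn)\}^{1/\alpha}$. Finally, $\E V\le\eps+C(N/n)^{1/\alpha}\le C\eps$.
\end{proof}

\section{Proof of Theorem \ref{t:det}}

Let $H(I)$ be the set of points covered by the observed firms with indices in $I$, and let $H^\circ$ be the set covered by the clean sample. Volumes of symmetric differences of these sets are $L_1$ distances between frontiers. Let $O$ be the set of replaced indices and $w^*=\mathbf 1_O\in\mathcal W$. Note that $H(O^c)\subset H^\circ$. For $u\in(0,1]$ put $I_u(w)=\{i:w_i<u/\kappa\}$. The retained set is $I_{1/2}(w^\tau)$, and its complement has at most $2\kappa k$ elements because $w^\tau\in\mathcal W$.

\textbf{Step 1: one iteration.} Let $w$ be the current weight, $z$ the point drawn, and $b$ and $S$ the output of step 2 of the algorithm. We claim that
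\begin{equation}\label{eq:key}
\langle\mathbf 1_S,w^*-w\rangle\ge(1-\kappa b)_+-1\{z\in H^\circ\}.
\end{equation}
If $b\ge1/\kappa$, then $S=\emptyset$ and the claim is trivial. Otherwise $\langle\mathbf 1_S,w\rangle\le\kappa b$. Moreover, if $z\notin H^\circ$, the set $S$ covers $z$ and so must meet $O$. Thus $\langle\mathbf 1_S,w^*\rangle\ge1-1\{z\in H^\circ\}$, which proves \eqref{eq:key}.

Now $z\in H(I_u(w))$ if and only if $\kappa b<u$. Therefore $(1-\kappa b)_+=\int_0^11\{z\in H(I_u(w))\}du$. Averaging \eqref{eq:key} over $z$ gives
\begin{equation}\label{eq:one}
\E^*\big[\langle\mathbf 1_{S_t},w^*-w^t\rangle\mid w^t\big]\ge\int_0^1\mathrm{vol}\,H(I_u(w^t))\,du-\mathrm{vol}\,H^\circ.
\end{equation}

\textbf{Step 2: all iterations.} Projection onto $\mathcal W$ does not increase the distance to $w^*$, so
\[
|w^{t+1}-w^*|^2\le|w^t-w^*|^2-2\eta\langle\mathbf 1_{S_t},w^*-w^t\rangle+\eta^2\kappa.
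\]
Sum over $t$, and use $|w^1-w^*|^2\le k$ and \eqref{eq:one}. Writing $I_u=I_u(w^\tau)$, we obtain
\begin{equation}\label{eq:regret}
\E^*\int_0^1\mathrm{vol}\,H(I_u)\,du-\mathrm{vol}\,H^\circ\le\frac{k}{2\eta T}+\frac{\eta\kappa}2=\sqrt{\kappa k/T}.
\end{equation}

\textbf{Step 3: rounding.} Define the deficit $F(u)=\mathrm{vol}(H^\circ\setminus H(I_u))$ and the excess $G(u)=\mathrm{vol}(H(I_u)\setminus H^\circ)$. The set $I_u\setminus O$ indexes clean firms and omits at most $k+|I_u^c|$ of them. Hence $F(u)\le\Phi(k+|I_u^c|)$. Also
\[
\int_0^1|I_u^c|\,du=\sum_i\min(1,\kappa w_i^\tau)\le\kappa k.
\]
By Jensen's inequality, $\int_0^1F\le\Phi((\kappa+1)k)$. Since $G(u)-F(u)=\mathrm{vol}\,H(I_u)-\mathrm{vol}\,H^\circ$ and $G$ is nondecreasing, \eqref{eq:regret} yields
\[
\E^*G(1/2)\le2\,\E^*\int_0^1G\le2\Phi((\kappa+1)k)+2\sqrt{\kappa k/T}.
\]
Finally, $F(1/2)\le\Phi((2\kappa+1)k)\le2\Phi((\kappa+1)k)$, because $\Phi$ is nonnegative, nondecreasing and concave. The error is $F(1/2)+G(1/2)$. \qed

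\section{Proof of Theorem \ref{t:rate}}\label{app:rate}

\textbf{Upper bound.} By Lemma \ref{l:del} and $\psi^\circ\le\psi$, we may take $\Phi(r)=V+\{2r/(cn)\}^{1/\alpha}$ in Theorem \ref{t:det}. The same lemma gives $\|\psi-\psi^\circ\|_1\le V$. With $T=\kappa n^2$, the optimization error is $2\sqrt k/n\le2(k/n)^{1/\alpha}$. Taking expectations proves (i).

\textbf{A family of distributions.} Let
\[
\psi_0(x)=\frac12+\frac1{8p}\sum_{l=1}^p\Big(x_l-\frac{x_l^2}4\Big).
\]
Its values lie in $[1/2,3/4]$, its partial derivatives are at least $1/(16p)$, and its Hessian is $-1/(16p)$ times the identity. Let $X$ be uniform on $D$. Let $U_0$ be independent of $X$, with $\Prob(U_0\le t)=(2t)^\alpha$ on $[0,1/2]$.

For a function $\delta:D\to[0,1/4]$ such that $\psi_0+\delta$ satisfies Assumption \ref{a:shape}, let $P_\delta$ be the law of $(X,Y)$ with
\[
Y=\psi_0(X)-U_0+\delta(X)1\{U_0\le\delta(X)\}.
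\]
Relative to the frontier $\psi_0+\delta$, we have $U_0\le U\le2U_0$. Thus $g(x,t)\ge t^\alpha$ and $P_\delta\in\mathcal P$. We couple all these laws through $(X,U_0)$. Firms drawn from $P_\delta$ and $P_{\delta'}$ then differ only if $\delta(X)\ne\delta'(X)$ and $U_0\le\max\{\delta(X),\delta'(X)\}$.

\textbf{The contamination term.} Let $s\in(0,1)$, and suppose that $\int_D(2\delta)^\alpha\le sm/n$. By Markov's inequality, the coupled samples from $P_\delta$ and $P_0$ differ in at most $m$ firms with probability at least $1-s$. Therefore
\begin{equation}\label{eq:fool}
\text{some contamination of the $P_\delta$-sample equals the $P_0$-sample with probability at least $1-s$.}
\end{equation}
Take $s=1/2$ and the constant function $\delta=\frac14(sm/n)^{1/\alpha}$. On the event in \eqref{eq:fool}, the errors of $\tilde\psi$ in the two problems sum to at least $\delta$. So one of the two risks is at least $\delta/4$.

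\textbf{The clean term.} Let $J=\lceil1/h\rceil$, and divide $D$ into $J^p$ cubes $Q$ with centers $x_Q$. Let $\varphi$ be smooth and supported in $(-1/2,1/2)^p$, with $0\le\varphi\le1=\varphi(0)$. For $\theta\in\{0,1\}^{J^p}$ put
\[
\delta_\theta(x)=a_0J^{-\gamma}\sum_Q\theta_Q\,\varphi(J(x-x_Q)).
\]
The derivatives of $\delta_\theta$ up to order $\gamma$ are bounded by $Ca_0$. So $\psi_0+\delta_\theta$ satisfies Assumption \ref{a:shape} for a small fixed $a_0\le1/4$.

Changing one $\theta_Q$ moves the frontier by $a_0J^{-\gamma-p}\int\varphi$ in $L_1(Q)$. By the coupling, it moves the law of the sample by at most $nJ^{-p}(2a_0J^{-\gamma})^\alpha\le1/2$ in total variation. Assouad's argument, applied cube by cube, gives a risk of at least $\frac14a_0J^{-\gamma}\int\varphi\ge C^{-1}\eps$. Together with the previous bound, this proves (ii). \qed

\section{Proofs of Proposition \ref{p:quant} and Corollary \ref{c:multi}}

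\textbf{Proposition \ref{p:quant}.} Work under $P_0$. Suppose first that $j(x)\le m$ on at least half of $D$. Place $m$ outliers at $(0,1)$. Then $\tilde q_{j(x)}(x)=1$ on that half, and the risk is at least $1/8$.

Otherwise $j(x)\ge m+1$ on half of $D$, and we use no outliers. A firm with $X\le x$ and $Y>\psi_0(x)-t$ must have $U_0<t$ and $x_l-X_l<16pt$ for all $l$. This has probability at most $(16pt)^p(2t)^\alpha$. Take $t=C^{-1}\{(m+1)/n\}^{1/(p+\alpha)}\le1/2$, with $C$ so large that the expected number of such firms is at most $(m+1)/2$. By Markov's inequality, $\tilde q_{j(x)}(x)\le\psi_0(x)-t$ with probability at least $1/2$. So the risk is at least $t/4$. \qed

\textbf{Corollary \ref{c:multi}.} The proof of Theorem \ref{t:det} uses two properties of the covered sets. They grow with the set of firms, and each covered point is covered by at most $\kappa$ firms. Both hold here.

Repeat the proof of Lemma \ref{l:del} with $\delta=n^{-\gamma/(d-1+\gamma)}$ and $\pi_j=\Prob(Z\notin B_j)\ge c\,\mathrm{vol}(\mathbb T\setminus B_j)$. A clean subsample missing at most $r$ firms covers a subset of $\mathbb T$, and the uncovered part has volume at most $\delta+2(R+r)/(cn)$. Here $\E R\le Cn\delta$. Use this affine function of $r$ as $\Phi$. \qed

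\section{Proof of Theorem \ref{t:oracle}}

We first show that any hull that is accurate near $x$ is determined at $x$ by nearby firms. The collection $A$ in the next lemma may contain outliers.

\begin{lem}\label{l:loc}
Let Assumption \ref{a:reg} hold, let $K\subset(0,1)^p$ be compact, and let $L\ge1$. There are $\rho<\infty$ and a set $\mathcal V\subset\mathbb R^p$, with at most $(2p+1)^2$ elements, such that the following holds for all large $n$, all $x\in K$ and all finite $A\subset D\times[0,1]$. Suppose that
\begin{equation}\label{eq:good}
|\psi_A-\psi|\le L\eps\quad\text{at every point of }x+h\mathcal V.
\end{equation}
Then every firm of $A$ that lies in $W_x(L)$, or in a reference set at $x$, has its input within distance $\rho h$ of $x$.
\end{lem}

\begin{proof}
Let $K'\subset(0,1)^p$ be a compact neighborhood of $K$. By Assumption \ref{a:reg}, $\psi$ is bounded away from zero on $K'$. So for large $n$, $\psi_A>0$ at the points in \eqref{eq:good}.

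\emph{Case $\gamma=1$.} Here $\eps=h$. Let $a_1>0$ be a lower bound for the partial derivatives on $K'$. Put $s=3L/a_1$ and $\mathcal V=\{0,-se_1,\dots,-se_p\}$. Let $(z,y)\in A$ have $z\le x$ and $z_l\le x_l-sh$ for some $l$. Then
\[
y\le\psi_A(x-she_l)\le\psi(x)-a_1sh+Lh<\psi(x)-Lh,
\]
so this firm is outside $W_x(L)$. A reference firm has output $\psi_A(x)\ge\psi(x)-Lh$, so it lies in $W_x(L)$. We may take $\rho=s\sqrt p$.

\emph{Case $\gamma=2$.} Here $\eps=h^2$. Suppose $\psi_A(v)>0$. Linear programming duality gives a nondecreasing affine function $\hat\ell_v$ that lies on or above every firm of $A$ and has $\hat\ell_v(v)=\psi_A(v)$. It passes through the reference firms at $v$, and it dominates $\psi_A$ wherever $\psi_A>0$.

Suppose also that $|\psi_A-\psi|\le Lh^2$ at $v$ and at all $v\pm he_l$, these points being in $K'$. The affine function $\hat\ell_v-\ell_v$ is at most $Lh^2$ in absolute value at $v$. By Taylor's theorem, it is at least $-(L+C)h^2$ at each $v\pm he_l$. Its gradient is therefore $O(h)$, and
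\begin{equation}\label{eq:planes}
|\hat\ell_v(z)-\ell_v(z)|\le C_1(h^2+h|z-v|)\quad\text{for all }z,
\end{equation}
where $C_1$ depends only on $L$, $K'$ and $\psi$.

Let $a_1>0$ be a lower bound for the eigenvalues of $-\nabla^2\psi$ on $K'$. Put $s=2\sqrt p\,(2C_1+1)/a_1$, and let $\mathcal V$ consist of all sums of an element of $\{0,\pm se_1,\dots,\pm se_p\}$ and an element of $\{0,\pm e_1,\dots,\pm e_p\}$. Given $(z,y)\in A$, choose $l$ and a sign $\sigma$ such that
\[
\sigma e_l^\top\nabla^2\psi(x)(z-x)\le-a_1|z-x|/\sqrt p.
\]
Put $v=x+\sigma she_l$. The Hessian is uniformly continuous on $K'$, so for large $n$,
\[
\ell_v(z)-\ell_x(z)=\{\ell_v(x)-\psi(x)\}+\{\nabla\psi(v)-\nabla\psi(x)\}^\top(z-x)\le Cs^2h^2-(2C_1+1)h|z-x|.
\]
Combining this with $y\le\hat\ell_v(z)$ and \eqref{eq:planes}, we get a constant $C_2$ such that
\[
y\le\ell_x(z)+C_2h^2-(C_1+1)h|z-x|.
\]
A firm in $W_x(L)$ has $y\ge\ell_x(z)-Lh^2$. A reference firm at $x$ has $y=\hat\ell_x(z)\ge\ell_x(z)-C_1h^2-C_1h|z-x|$. In either case $|z-x|\le(C_1+C_2+L)h$.
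\end{proof}

Now fix $K$ and $L\ge1$. Let $K_n$ be the set of $x\in K$ at which \eqref{eq:good} holds for both the retained firms and the clean sample. For $m\le k\le N$, Theorem \ref{t:rate} and Lemma \ref{l:del} bound both expected $L_1$ errors by $C\eps$. Markov's inequality gives, for large $n$,
\begin{equation}\label{eq:markov}
\E\,\mathrm{vol}(K\setminus K_n)\le C/L,
\end{equation}
with $C$ independent of $K$, $L$ and $k$.

The two samples differ in at most $m$ retained outliers and at most $m+2\kappa k$ missing clean firms. Remove from $K_n$ the closed balls of radius $\rho h$ around the inputs of these firms. The volume removed is at most $(2\kappa+2)k(2\rho h)^p=O(k/N)=o(1)$.

At any remaining $x$, the two samples have the same firms with inputs within $\rho h$ of $x$. By Lemma \ref{l:loc}, they have the same firms in $W_x(L)$. Each sample also contains a reference set of the other, so $\hat\psi_k(x)=\psi^\circ(x)$. Thus $x$ is $L$-restored, and hence $L'$-restored for every $L'\le L$. Let $n\to\infty$, then $L\to\infty$ and $K\uparrow(0,1)^p$. \qed

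\section{Proof of Corollary \ref{c:ci}}

\textbf{Step 1: clean order statistics.} Let $q_i^\circ(x)$ be the clean version of $\hat q_i(x)$, and fix $x\in(0,1)^p$. By Assumption \ref{a:reg}, clean firms in $W_x(t)$ have inputs within $O(h)$ of $x$. Substitute $x'=x-hs$ and use $nh^{p+\alpha}=1$. With $g=0$ at nonpositive arguments, Assumption \ref{a:tail} gives
\[
n\Prob\{Z\in W_x(t)\}=n\int_{x'\le x}g\big(x',th-\psi(x)+\psi(x')\big)dx'\to\Lambda(x)t^{p+\alpha},
\]
where $\Lambda(x)=a(x)\int_{s\ge0}(1-\nabla\psi(x)^\top s)_+^\alpha ds\in(0,\infty)$.

By the Poisson limit for multinomial counts, any finite number of the variables $\{\psi(x)-q_i^\circ(x)\}/h$ converge jointly in law to $\{\Gamma_i/\Lambda(x)\}^\zeta$. At two distinct inputs the limits are independent, because the two windows eventually meet the support in disjoint sets.

Let $F_n(x)$ be a bounded function of finitely many of these variables. Suppose the function is scale invariant and almost surely continuous at the limit, and let $\bar F$ be its limiting mean. Then $\bar F$ does not depend on $x$, and $\E\{F_n(x)-\bar F\}\{F_n(x')-\bar F\}\to0$ for $x\ne x'$. Dominated convergence yields
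\begin{equation}\label{eq:lln}
\int_DF_n(x)\,dx\convP\bar F.
\end{equation}

\textbf{Step 2: retained order statistics.} Put $j_0=\max(j,3)$. By Step 1, the expected volume of the inputs whose window $W_x(L)$ has fewer than $j_0$ clean firms tends to zero as $n\to\infty$ and then $L\to\infty$. So by Theorem \ref{t:oracle}, $\hat q_i(x)=q_i^\circ(x)$ for all $i\le j_0$, outside a set of volume $o_p(1)$. Hence \eqref{eq:lln} also holds for the retained firms.

\textbf{Step 3: the interval.} The ratio in the definition of $\mu$ equals $\int_{\Gamma_1}^{\Gamma_2}t^{z-1}dt\big/\int_{\Gamma_1}^{\Gamma_3}t^{z-1}dt$. This is continuous and strictly decreasing in $z$, because raising $z$ multiplies the integrand by a strictly increasing function of $t$. So $\mu$ has a continuous inverse on an open interval, and \eqref{eq:lln} gives $\hat\zeta\convP\zeta$.

The pivot $(\psi-q_1^\circ)/(q_1^\circ-q_j^\circ)$ converges in law to $B^\zeta/(1-B^\zeta)$, where $B=\Gamma_1/\Gamma_j$ has the $\mathrm{Beta}(1,j-1)$ distribution. This limit has a continuous distribution with $u$-quantile $c_u(\zeta)$, and $c_u$ is continuous in its argument. Apply \eqref{eq:lln} to the indicators that the pivot lies in fixed intervals slightly larger and slightly smaller than $[c_{\beta/2}(\zeta),c_{1-\beta/2}(\zeta)]$. This gives the coverage. The length follows from Steps 1 and 2. \qed

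\section{Proof of Theorem \ref{t:imp}}

Use $P_0$ and $P_\delta$ from Appendix \ref{app:rate}, with $s=(1-2\beta)/2$.

For (i), take the constant $\delta=\frac14(sm/n)^{1/\alpha}$. By \eqref{eq:fool}, intervals computed from the clean $P_0$-sample cover $\psi_0+\delta$ with average probability at least $1-\beta-s$. They cover $\psi_0$ with average probability at least $1-\beta$. So they cover both with average probability at least $s$, and their expected average length is at least $s\delta$. It remains to note that $(m/n)^{1/\alpha}=(m/N)^{1/\alpha}\eps$.

For (ii), take $r=(m/n)^{1/(p+\gamma\alpha)}$ and $\delta(x)=a_0r^\gamma\varphi((x-x_0)/r)$. For a small fixed $a_0$, the frontier $\psi_0+\delta$ satisfies Assumptions \ref{a:shape} and \ref{a:reg}, and $\int_D(2\delta)^\alpha\le(2a_0)^\alpha m/n\le sm/n$. The same argument gives an expected length of at least $s\delta(x_0)=sa_0m^{\gamma/(p+\gamma\alpha)}\eps$. \qed

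\section{Proof of Theorem \ref{t:auto}}

\textbf{Step 1: an upper bound on $v(k)$.} We show that, simultaneously for all $k$,
\begin{equation}\label{eq:vup}
v(k)\le V'+C(m+k),
\end{equation}
where $V'$ depends only on the clean sample and $\E V'\le CN$.

Take a grid of cubes of side $h$. Consider the $O(N)$ cubes that meet $D_0$ or touch a cube that does. For large $n$ they lie in $[1/8,7/8]^p$. For such a cube $Q$ and an integer $i\ge1$, let $n_Q(i)$ count the clean firms with $X\in Q$ and $U\le i^{1/\alpha}\eps$. This count is binomial. Since $nh^p\eps^\alpha=1$, its mean is at most $C_3i$ by Assumption \ref{a:tail}. Its mean is at least $ci$ when $i^{1/\alpha}\eps\le1$, by Assumption \ref{a:mass}. Define
\[
E_Q=\max_{i:\ i^{1/\alpha}\eps\le1}\{ci/2-n_Q(i)\}_+,\qquad E_Q'=\sup_{i\ge1}\{n_Q(i)-(2C_3+1)i\}_+.
\]
The binomial generating function gives $\E e^{E_Q}\le1+\sum_ie^{-ci/8}$ and $\E e^{E'_Q}\le1+\sum_ie^{-i}$. So both variables have bounded means.

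Let $A$ be the set of retained clean firms. Let $r_Q$ count the clean firms with input in $Q$ that are not in $A$, so that $\sum_Qr_Q\le m+2\kappa k$. Fix a cube $Q$ meeting $D_0$, and let $Q'$ range over its $2^p$ diagonal neighbors $Q+h\sigma$, $\sigma\in\{-1,1\}^p$. Let $i$ be the smallest positive integer with $ci/2>\sum_{Q'}(E_{Q'}+r_{Q'})$.

If $i^{1/\alpha}\eps\le1$, then $n_{Q'}(i)>r_{Q'}$ for each $Q'$. So each $Q'$ contains the input of a firm of $A$ with $U\le i^{1/\alpha}\eps$. Every $x\in Q$ dominates one of these $2^p$ inputs. It also lies in their convex hull, since each closed orthant at $x$ contains one of them. A Taylor bound of order $\gamma$ therefore gives
\[
\hat\psi_k(x)\ge\psi_A(x)\ge\psi(x)-C\eps-i^{1/\alpha}\eps,\qquad x\in Q.
\]
If $i^{1/\alpha}\eps>1$, this inequality is trivial.

Thus a clean firm with input in $Q$ that lies on $\hat\psi_k$ has $U\le Ci^{1/\alpha}\eps$. There are at most $Ci+E_Q'$ such firms. Sum over $Q$, and add $m$ for the outliers. This proves \eqref{eq:vup} with $V'=C\sum_Q(1+E_Q+E_Q')$.

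\textbf{Step 2: a lower bound on $v(k)$.} Fix $\delta>0$ and $K=[1/3,2/3]^p$. By \eqref{eq:markov}, we can choose $L$ so that, for large $n$ and every nonrandom $k$ with $m\le k\le N$, we have $\mathrm{vol}\,K_n\ge\frac12\mathrm{vol}\,K$ with probability at least $1-\delta$.

By Lemma \ref{l:loc}, each $x\in K_n$ is within $\rho h$ of the input of a retained reference firm. Such a firm lies on $\hat\psi_k$, and its input is in $D_0$ for large $n$. Hence $v(k)(2\rho h)^p\ge\mathrm{vol}\,K_n$. So for some $c_1>0$ that depends on $\delta$ but not on $k$,
\begin{equation}\label{eq:vlow}
\Prob\{v(k)\ge c_1N\}\ge1-\delta.
\end{equation}

\textbf{Step 3: locating $\hat k$.} Let $k^*$ be the largest power of two not exceeding $c_1N/\omega_n$. For large $n$ it exists and satisfies $m\le k^*\le N$. By \eqref{eq:vlow}, with probability at least $1-\delta$ the budget $k^*$ qualifies, so that $\hat k\ge k^*$.

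On that event, \eqref{eq:vup} gives $\omega_n\hat k\le V'+C(m+\hat k)$. Since $\omega_n\to\infty$ and $m\le N$, there is a constant $C_4$ such that $k^*\le\hat k\le C_4N/\omega_n$ with probability at least $1-2\delta$ for large $n$.

Thus, with that probability, $\hat k$ is one of a bounded number of nonrandom budgets $k^*,2k^*,\dots,2^{i_0}k^*$. Each is at least $m$ and is $o(N)$, so Theorem \ref{t:oracle} applies to each. A union bound, followed by $\delta\to0$, gives its conclusion for $\hat k$. The proof of Corollary \ref{c:ci} uses the retained firms only through that conclusion. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Aragon, Y., Daouia, A. and Thomas-Agnan, C. (2005). Nonparametric frontier estimation: a conditional quantile-based approach. \emph{Econometric Theory} 21.

Banker, R., Charnes, A. and Cooper, W. (1984). Some models for estimating technical and scale inefficiencies in data envelopment analysis. \emph{Management Science} 30.

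Bronshtein, E. (1976). $\eps$-entropy of convex sets and functions. \emph{Siberian Mathematical Journal} 17.

Cazals, C., Florens, J.-P. and Simar, L. (2002). Nonparametric frontier estimation: a robust approach. \emph{Journal of Econometrics} 106.

Chen, M., Gao, C. and Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. \emph{Annals of Statistics} 46.

Clarkson, K. (1995). Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM} 42.

Daouia, A., Florens, J.-P. and Simar, L. (2010). Frontier estimation and extreme value theory. \emph{Bernoulli} 16.

Daouia, A., Florens, J.-P. and Simar, L. (2012). Regularization of nonparametric frontier estimators. \emph{Journal of Econometrics} 168.

Daouia, A. and Gijbels, I. (2011). Robustness and inference in nonparametric partial frontier modeling. \emph{Journal of Econometrics} 161.

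Deprins, D., Simar, L. and Tulkens, H. (1984). Measuring labor-efficiency in post offices. In \emph{The Performance of Public Enterprises}. North-Holland.

Diakonikolas, I., Kamath, G., Kane, D., Li, J., Moitra, A. and Stewart, A. (2016). Robust estimators in high dimensions without the computational intractability. arXiv:1604.06443.

Dudley, R. (1999). \emph{Uniform Central Limit Theorems}. Cambridge University Press.

Gao, C., Shan, L., Srinivas, V. and Vijayaraghavan, A. (2025). Learning confidence ellipsoids and applications to robust subspace recovery. arXiv:2512.16875.

H\"ardle, W., Park, B. and Tsybakov, A. (1995). Estimation of non-sharp support boundaries. \emph{Journal of Multivariate Analysis} 55.

Hartigan, J. (1987). Estimation of a convex density contour in two dimensions. \emph{Journal of the American Statistical Association} 82.

Hopkins, S., Li, J. and Zhang, F. (2020). Robust and heavy-tailed mean estimation made simple, via regret minimization. \emph{NeurIPS}.

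Klivans, A., Stavropoulos, K., Tikhonov, S. and Vasilyan, A. (2026). Efficient robust learning at the information-theoretic limit. arXiv:2609.17655.

Kneip, A., Simar, L. and Wilson, P. (2008). Asymptotics and consistent bootstraps for DEA estimators in nonparametric frontier models. \emph{Econometric Theory} 24.

Korostelev, A., Simar, L. and Tsybakov, A. (1995a). Efficient estimation of monotone boundaries. \emph{Annals of Statistics} 23.

Korostelev, A., Simar, L. and Tsybakov, A. (1995b). On estimation of monotone and convex boundaries. \emph{Publications de l'Institut de Statistique de l'Universit\'e de Paris} 39.

Liu, X., Yang, T. T. and Zhang, Y. (2022). Quasi-Bayesian inference for production frontiers. \emph{Journal of Business and Economic Statistics} 40. arXiv:1709.08846.

M\"uller, U. and Wang, Y. (2017). Fixed-$k$ asymptotic inference about tail properties. \emph{Journal of the American Statistical Association} 112.

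Park, B., Simar, L. and Weiner, C. (2000). The FDH estimator for productivity efficiency scores: asymptotic properties. \emph{Econometric Theory} 16.

Polonik, W. (1997). Minimum volume sets and generalized quantile processes. \emph{Stochastic Processes and their Applications} 69.

Simar, L. (2003). Detecting outliers in frontier models: a simple approach. \emph{Journal of Productivity Analysis} 20.

Sridhar, V. and Svenning, R. (2024). Fast area-weighted peeling of convex hulls for outlier detection. arXiv:2410.04544.

Tsybakov, A. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

Weissman, I. (1981). Confidence intervals for the threshold parameter. \emph{Communications in Statistics A} 10.

Williamson, D. and Shmoys, D. (2011). \emph{The Design of Approximation Algorithms}. Cambridge University Press.

Wilson, P. (1993). Detecting outliers in deterministic nonparametric frontier models with multiple outputs. \emph{Journal of Business and Economic Statistics} 11.

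Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}.
\par\endgroup
\end{document}
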